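\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newcommand{\pp}{\mathbb P}
\newcommand{\ee}{\mathbb E}
\newcommand{\rr}{\mathbb R}
\newcommand{\GG}{\mathbb G}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle_J}
\newcommand{\step}[1]{\medskip\noindent\textit{#1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[Optimal correlation decay in the Erd\H{o}s--R\'ev\'esz law]{Optimal correlation decay in the Erd\H{o}s--R\'ev\'esz law of the iterated logarithm for Gaussian order statistics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_{r:n}$ be the $r$th order statistic of $n$ independent copies of a stationary Gaussian process with correlation function $\rho$. For polynomially decaying $\rho$, D\k{e}bicki and Kosi\'nski proved an Erd\H{o}s--R\'ev\'esz type law for the last time at which $X_{r:n}$ crosses a boundary $f_p$, $p>0$. We find the optimal rate of decay for every $p$. Berman's condition $\rho(t)\log t\to0$ is not sufficient. For $p\le1$ the law holds if $\rho(t)\log t\log\log\log t\to0$, and it fails if this product has a positive limit. For $p>1$ it holds if $\limsup|\rho(t)|\log t\log\log t\le\beta_p$, where $\beta_p>0$ is explicit and best possible. We also find the sharp constants beyond these thresholds. Under Berman's condition, for $p\le1$ and either $r=n$ or $\rho\ge0$, we give a necessary and sufficient integral criterion on the spectral measure.
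\end{abstract}

\maketitle

\section{Introduction and Main Results}\label{sec:intro}

Let $X=\{X(t):t\in\rr\}$ be a centered stationary Gaussian process with unit variance and continuous paths. Throughout the paper its correlation function $\rho(t)=\int e^{i\omega t}\mu(d\omega)$ satisfies
\begin{align}
\rho(t)&=1-C|t|^\alpha+o(|t|^\alpha)\quad\text{as }t\to0,\qquad 0<\alpha\le2,\ C>0,\label{eq:local}\\
\rho(t)\log t&\to0\quad\text{as }t\to\infty.\label{eq:berman}
\end{align}
Assumption \eqref{eq:berman} is Berman's condition. Together they imply $\rho^*(s):=\sup_{t\ge s}|\rho(t)|<1$ for $s>0$.

Take independent copies $X_1,\dots,X_n$ of $X$, let $X_{r:n}(t)$ be the $r$th smallest of their values at $t$, and put $k=n-r+1$. Write $\log_2=\log\log$ and $\log_3=\log\log\log$. For $p>0$ let
\[
f_p(t)=\Big(\frac2k\Big(\log t+\Big(\frac1\alpha-\frac k2+1-p\Big)\log_2t\Big)\Big)^{1/2},\qquad
h_p(t)=\frac{p\log_2t}{\pp(\sup_{s\in[0,1]}X_{r:n}(s)>f_p(t))}.
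\]
The boundary $f_p$ increases on some half-line $[t_0,\infty)$. We study the last crossing time
\[
\xi_p(t)=\sup\{s\in[t_0,t]:X_{r:n}(s)\ge f_p(s)\},\qquad\sup\emptyset=t_0,
\]
through the quantity
\[
\ell_p=-\liminf_{t\to\infty}\frac{\xi_p(t)-t}{h_p(t)}\quad(p>1),\qquad
\ell_p=-\liminf_{t\to\infty}\frac{\log(\xi_p(t)/t)}{h_p(t)/t}\quad(0<p\le1).
\]

Laws of the iterated logarithm for last crossing times originate in the work of Erd\H{o}s and R\'ev\'esz \cite{ER} on Brownian motion. Shao \cite{Shao} treated one stationary Gaussian process and the boundary $\sqrt{2\log t}$, which is the case $n=1$, $p=\frac12+\frac1\alpha$. D\k{e}bicki and Kosi\'nski \cite[Theorem 2]{DK} proved, for all $r$, $n$ and $p>0$, that
\begin{equation}\label{eq:ER}
\ell_p=1\quad\text{a.s.}
\end{equation}
Counterparts for reflected Gaussian processes are given in \cite{DK2,KL}. Both \cite{Shao} and \cite{DK} assume that $\rho$ decays polynomially, and we know of no proof of \eqref{eq:ER} under a weaker rate.

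The neighboring results need much less. Berman's condition gives the Gumbel limit for the supremum of $X_{r:n}$ \cite{DHJLb}. For $n=1$, the integral test for upper functions holds when $\rho(t)\log t$ is bounded \cite{PQ}; see \cite{MY76,McC} for strong laws under still slower decay. It is therefore natural to expect that \eqref{eq:berman} implies \eqref{eq:ER}. We show that it does not, and we identify the conditions that do.

For a function $g$ that is eventually non-negative and non-increasing, put
\[
b(g)=\inf\Big\{x>0:\int^\infty\exp\Big(-\frac{x}{g(t)\log t}\Big)\frac{dt}{t\log t}<\infty\Big\},
\]
where $\inf\emptyset=\infty$ and $e^{-x/0}=0$. If $g(t)\log t\log_3t\to\beta\in[0,\infty]$, then $b(g)=\beta$. Fix any $\Omega\ge1$ and let
\[
S(t)=\mu([-1/t,1/t]),\qquad Q(t)=1_{\{k\ge2\}}\sup_{\omega\ge\Omega}\mu([\omega,\omega+1/t]).
\]
Our first result expresses $\ell_p$ through the spectral mass near the origin.

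\begin{theorem}\label{thm:const}
For every $p>0$, $\ell_p$ is a.s.\ a constant in $[1,\infty]$, and
\begin{equation}\label{eq:const}
\ell_p\ge\exp\big(2\sqrt{k\,b(S)/n}\big).
\end{equation}
Equality holds in each of the following cases:
\begin{itemize}
\item[(a)] $p\le1$ and $b(Q)=0$;
\item[(b)] $p>1$ and $Q(t)+S(t)-S(t\log t)=o(1/(\log t\log_2t))$.
\end{itemize}
\end{theorem}

The conditions on $Q$ are void for $r=n$, in particular for $n=1$. For any $r$, they hold with a suitable $\Omega$ if $\mu$ has a bounded density outside a compact set.

\begin{cor}\label{cor}
\textup{(i)} Let $p\le1$. If $r=n$, or if $\rho$ is eventually non-negative, then \eqref{eq:ER} holds if and only if $b(S)=0$.

\textup{(ii)} If $\rho$ is eventually non-increasing, then $\ell_p=\exp(2\sqrt{k\,b(\rho)/n})$ a.s.\ for $p\le1$. The same is true for $p>1$ if also $\rho(t)-\rho(t\log t)=o(1/(\log t\log_2t))$.
\end{cor}

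For example, if $\rho(t)\sim1/(\log t\sqrt{\log_3t})$, then Berman's condition holds, but $\ell_p=\infty$ for all $p$, by \eqref{eq:const} and Lemma~\ref{lem:SQ}. Such tails are compatible with any $\alpha$ and $C$. It suffices to take $\rho(t)=\frac12e^{-C'|t|^\alpha}+\frac12\ee e^{-t^2/\tau^2}$, where the random variable $\tau$ is bounded below by a large constant and has a suitable slowly varying tail.

The second result gives the optimal rate of decay, with no regularity assumption on $\rho$ or $\mu$. For $p>1$ let
\[
\Gamma_p(\beta)=\max\Big\{1,\ \max_{0\le x\le p-1}\frac{p-1-x}{p}\,e^{2\sqrt{k\beta x/n}}\Big\},\qquad
\beta_p=\frac n{4k}\min_{0<x<p-1}\frac1x\log^2\frac p{p-1-x}.
\]
Then $\beta_p>0$, and $\Gamma_p(\beta)=1$ exactly when $\beta\le\beta_p$.

\begin{theorem}\label{thm:main}
\textup{(i)} Let $0<p\le1$. If $\rho(t)\log t\log_3t\to\beta\in[0,\infty)$, then
\[
\ell_p=\exp\big(2\sqrt{k\beta/n}\big)\quad\text{a.s.}
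\]
Thus \eqref{eq:ER} holds whenever $\rho(t)=o(1/(\log t\log_3t))$, and $o$ cannot be replaced by $O$.

\textup{(ii)} Let $p>1$. If $\limsup_{t\to\infty}|\rho(t)|\log t\log_2t=\beta<\infty$, then
\[
1\le\ell_p\le\Gamma_p(\beta)\quad\text{a.s.}
\]
For all $\alpha$, $C$ and $\beta$, the upper bound is attained by a correlation function that is positive and decreasing on $[0,\infty)$. Thus \eqref{eq:ER} holds whenever $\beta\le\beta_p$, and $\beta_p$ cannot be increased.
\end{theorem}

The two thresholds have different causes. Frequencies below $1/t$ act on $[0,t]$ as a random shift of the boundary. This shift obeys a law of the iterated logarithm of its own, which produces $\log_3t$. For $p>1$, the interval $[t,2t]$ moreover contains about $\log^{p-1}t$ intervals of length $h_p(t)$. An irregular $\rho$ can give them independent shifts, and this produces $\log_2t$. For such irregular $\rho$ we obtain the sharp bound $\Gamma_p(\beta)$ but no formula for $\ell_p$. We also do not know whether the conditions on $Q$ in Theorem~\ref{thm:const} are needed when $r<n$.

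The proof in \cite{DK} uses a normal comparison inequality with an additive error. Under \eqref{eq:berman} that error may tend to zero arbitrarily slowly, while the probabilities of interest are of order $\log^{-p}t$. We instead remove a set of frequencies of mass $o(1/\log t)$, after which the correlations are much smaller in mean square (Lemma~\ref{lem:split}). For the remaining process we prove a comparison with a relative error (Lemma~\ref{lem:dec}). The description of strong dependence by a random shift goes back to Mittal and Ylvisaker \cite{MY75,MY76}.

Section~\ref{sec:aux} contains these two lemmas and the other estimates that we need. The theorems and the corollary are proved in Section~\ref{sec:proofs}.

\section{Auxiliary Lemmas}\label{sec:aux}

From now on $f=f_p$, and $X$ denotes the vector $(X_1,\dots,X_n)$. The letter $I$ stands for a $k$-element subset of $\{1,\dots,n\}$, so that $x_{r:n}=\max_I\min_{l\in I}x_l$ for $x\in\rr^n$. We write $|x|=\max_l|x_l|$, and a scalar added to a vector is added to each coordinate. The standard normal tail is $\Psi$, and $K$ is a constant that may change from line to line.

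We use two known tail estimates. There is $\mathcal H\in(0,\infty)$ such that, for fixed $A>0$, as $u\to\infty$ and $v_l/u\to1$,
\begin{equation}\label{eq:tail}
\pp\big(\exists t\in[0,A]\ \forall l\le k:X_l(t)>v_l\big)\sim A\mathcal Hu^{2/\alpha}\prod_{l\le k}\Psi(v_l);
\end{equation}
see \cite[Theorem 4.1]{DHJT}. Moreover, $\pp(\sup_{[0,1]}X_{r:n}>u)\sim\binom nk\mathcal Hu^{2/\alpha}\Psi(u)^k$; see \cite{DHJLa,DHJT}. For some $\mathscr C>0$ we have
\[
\binom nk\mathcal Hf(t)^{2/\alpha}\Psi(f(t))^k\sim\lambda(t):=\mathscr Ct^{-1}\log^{p-1}t.
\]
Let $\Lambda(J)=\int_J\lambda$. For fixed $c>0$, the interval $[te^{-ch_p(t)/t},t]$ has $\Lambda$-measure asymptotic to $cp\log_2t$. When $p>1$, so does $[t-ch_p(t),t]$. Hence, for all $p>0$,
\begin{equation}\label{eq:ell}
\ell_p=\limsup_{t\to\infty}\frac{\Lambda([\xi_p(t),t])}{p\log_2t}.
\end{equation}

The functional $b$ is monotone and positively homogeneous. It does not change when $g(t)$ is replaced by $g(t\log^at)+O(\log^{-2}t)$, $a\in\rr$. Also, if $\kappa>1$, $\log t_j=\kappa^j$ and $\gamma_j=g(t_j)\log t_j$, then monotonicity of $g$ gives
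\begin{equation}\label{eq:series}
\sum_je^{-x/\gamma_j}<\infty\ \text{ for }x>\kappa b(g),\qquad\sum_je^{-x/\gamma_j}=\infty\ \text{ for }0<x<b(g)/\kappa.
\end{equation}
The first lemma relates $S$ and $Q$ to $\rho$. In particular, it shows that $S(t)\log t\to0$.

\begin{lem}\label{lem:SQ}
For large $t$ the following hold.
\begin{itemize}
\item[(a)] $\inf_{D_t}\rho-K\log^{-2}t\le S(t)\le\sup_{D_t}\rho+K\log^{-2}t$, where $D_t=[t\log^{-3}t,t\log^3t]$.
\item[(b)] If $\rho=g_1+g_2$ with $g_1$ of bounded variation on $\rr$, then $Q(t)\le K\sup_{|s|\ge\sqrt t}|g_2(s)|+Kt^{-1/2}$.
\item[(c)] If $\rho$ is eventually non-negative, then $Q(t)\le KS(t/\log t)+K/t$.
\end{itemize}
\end{lem}

\begin{proof}
With $\mathcal N$ standard normal, put
\[
V(t,\omega_0)=\int e^{-t^2(\omega-\omega_0)^2/2}\mu(d\omega)=\ee\rho(t\mathcal N)\cos(\omega_0t\mathcal N).
\]
The first expression gives $V(t\log t,0)-1/t\le S(t)\le V(t/\log t,0)+\log^{-2}t$. Since $|\mathcal N|\in[\log^{-2}t,\log t]$ with probability $1-O(\log^{-2}t)$, (a) follows.

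Next, $\mu([\omega_0,\omega_0+1/t])\le2V(t,\omega_0)$. Integration by parts shows that $g_1$ contributes at most $K/(\omega_0t)$ to $V(t,\omega_0)$, and $\pp(|t\mathcal N|<\sqrt t)\le t^{-1/2}$. This proves (b). In case (c), $V(t,\omega_0)\le V(t,0)+K/t\le S(t/\log t)+K/t$.
\end{proof}

The remaining lemmas concern the range $\mathcal T=[e^L,e^{4L}]$, as $L\to\infty$ along any sequence. On this range $f\asymp\sqrt L$. Put
\[
q=(L\log^4L)^{-1/\alpha},\qquad\GG=q\mathbb Z,\qquad\delta=\frac1{\sqrt L\log L},\qquad\theta=\sqrt L\log^3L.
\]
For a fixed $c>0$, a \emph{window} is a closed interval $J\subset\mathcal T$ with $\Lambda(J)=c\log L$. It is \emph{empty} if $X_{r:n}<f$ on $J$. A quantity is \emph{negligible}, written $O(L^{-\infty})$, if it is $O(L^{-D})$ for every $D$. All estimates are uniform in the positions of the points and intervals involved.

A process $Y$, depending on $L$, is \emph{admissible} if its $n$ coordinates are independent centered stationary Gaussian processes with a common spectral measure $\mu_Y\le\mu$ of total mass $1-o(1/L)$. Their covariance function $\rho_Y$ then satisfies $\sup|\rho_Y-\rho|=o(1/L)$. By the spectral representation, the parts of such a process carried by disjoint symmetric sets of frequencies are independent. All these parts have increments of variance at most $K|t-s|^\alpha$, and we take them continuous.

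Part (a) of the next lemma is a variant of \cite[Lemma 12.2.5]{LLR}.

\begin{lem}\label{lem:loc}
Let $Y$ be admissible, $u\asymp\sqrt L$ and $v,v_1,\dots,v_k=u+O(1)$.
\begin{itemize}
\item[(a)] For $0<s\le L^{-1/\alpha}$ and $0<x\le1$,
\[
\pp\Big(\sup_{[0,s]}Y_1\ge v\Big)\le K\Psi(v),\qquad
\pp\Big(\sup_{[0,s]}Y_1\ge v,\ Y_1(0)\le v-x\Big)\le K\Psi(v)e^{-x^2/(Ks^\alpha)}.
\]
\item[(b)] Relation \eqref{eq:tail} holds for $Y$, and it remains true with $[0,A]\cap\GG$ in place of $[0,A]$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $R=\sup_{t\in[0,s]}(Y_1(t)-Y_1(0)\rho_Y(t)/\rho_Y(0))\ge0$. This variable is independent of $Y_1(0)$, and $\sup_{[0,s]}Y_1\le Y_1(0)^++R$. The Dudley and Borell--TIS inequalities give $\pp(R\ge x)\le Ke^{-x^2/(Ks^\alpha)}$. In particular $\ee e^{4vR}\le K$. For $y\ge0$,
\begin{equation}\label{eq:hazard}
\pp(Y_1(0)^+\ge v-y)\le2\Psi(v-y)\le2\Psi(v)e^{2vy}.
\end{equation}
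So the two probabilities are at most $2\Psi(v)\ee e^{2vR}$ and $2\Psi(v)\ee[e^{2vR};R\ge x]$. The Cauchy--Schwarz inequality completes the proof.

(b) In law $X=Y+Y'$, where $Y'$ is independent of $Y$ and its coordinates have variance $o(1/L)$. Let $x=\eps/\sqrt L$. At any time chosen as a function of $Y$, we have $|Y'|\le x$ with conditional probability $1-o(1)$. The upper bound thus follows from \eqref{eq:tail} at the levels $v_l-x$, on letting $\eps\to0$.

For the lower bound take $\eta\in(0,1)$ and $s\in\GG$ with $s\sim\eta L^{-1/\alpha}$. Suppose that $X_l>v_l+2x$ for all $l\le k$ at some point of $[0,A]$, and let $t$ be the preceding point of $s\mathbb Z$. By (a), applied to $X$, the probability that this happens with $X_l(t)\le v_l+x$ for some $l\le k$ is at most
\[
Ks^{-1}e^{-\eps^2/(K\eta^\alpha)}\prod_l\Psi(v_l).
\]
By \eqref{eq:hazard},
\[
\pp(X_l(0)>v_l+x,\ Y_l(0)\le v_l)\le2\Psi(v_l)\ee\big[e^{2v_lY_l'(0)};Y_l'(0)>x\big]=o(\Psi(v_l)).
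\]
So, outside a further event of probability $o(s^{-1}\prod_l\Psi(v_l))$, we have $Y_l(t)>v_l$ for all $l\le k$. Apply \eqref{eq:tail} at the levels $v_l+2x$, and let $L\to\infty$, $\eta\to0$ and $\eps\to0$, in this order.
\end{proof}

We next bound from below the probability of crossing a perturbed boundary. The intervals $[iL^{-1/7},(i+1)L^{-1/7}-L^{-1/6}]$, $i\in\mathbb Z$, are called \emph{cells}. Let $\GG'$ be the set of points of $\GG$ that lie in cells.

\begin{lem}\label{lem:int}
Let $Y$ be admissible, let $\eps\in(0,1)$ be fixed, and let $B\subset\mathcal T$ be an interval with left endpoint $T$ and length at most $T^{1-\eps}$. Let $z,z':B\cap\GG'\to\rr^n$ be deterministic and uniformly $o(1)$, with $z'$ constant on each cell. Put
\[
\zeta(t)=\frac kn\sum_{l=1}^nz_l(t)-2(k-1)|z(t)-z'(t)|.
\]
Then
\[
\pp\big(\exists t\in B\cap\GG':(Y(t)+z(t))_{r:n}>f(t)\big)\ge(1-o(1))\sum_{t\in B\cap\GG'}q\lambda(t)e^{f(t)\zeta(t)}.
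\]
\end{lem}

\begin{proof}
Let $u=\sup_Bf$, so that $u-f=O(T^{-\eps})$ on $B$. Put $D_{t,I}=\{\min_{l\in I}Y_l(t)>u-1\}$. Adding the $2k$ variables involved, we get
\[
\pp(D_{t,I}\cap D_{s,I'})\le e^{-k(u-1)^2/(1+\kappa)}\le T^{-2/(1+\kappa)}e^{K\sqrt L},\qquad\kappa=\frac{|I\cap I'|}k|\rho_Y(s-t)|.
\]
Call $(t,I)$ and $(s,I')$ \emph{separated} if $I\ne I'$ or $|s-t|\ge L^{-1/6}$. In that case $\kappa\le1-L^{-1/3}/K$. Moreover, $\kappa\le\eps/4$ once $|s-t|$ exceeds a constant. Summing over the pairs $(s,I')$ separated from $(t,I)$, with $s\in\GG$ and $|s-t|\le T^{1-\eps}$, we obtain
\begin{equation}\label{eq:double}
\sum_{(s,I')}\pp(D_{t,I}\cap D_{s,I'})\le T^{-1}e^{-L^{2/3}/K}.
\end{equation}

Fix $t\in B\cap\GG'$ and $I$. Consider the stationary sequence $V(s)=\min_{l\in I}(Y_l(s)+z_l'(t))$, $s\in\GG$, and put
\[
v=u-\min_{l\in I}(z_l(t)-z_l'(t)),\qquad P_{t,I}=q\mathcal Hu^{2/\alpha}\prod_{l\in I}\Psi(v-z_l'(t))\ge T^{-1}e^{-K\sqrt L}.
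\]
Call $s$ a \emph{peak} if it is the leftmost maximizer of $V$ on $[s-1,s+1]\cap\GG$. Let $A_{t,I}\subset D_{t,I}$ be the event that $t$ is a peak and $V(t)>v$. On this event $(Y(t)+z(t))_{r:n}>u$.

Suppose that $V>v$ somewhere on $[0,A]\cap\GG$, and consider the leftmost maximizer of $V$ on $[-2,A+2]\cap\GG$. Either it is a peak in $[-1,A+1]$, or $V$ exceeds $v$ at two points more than $1$ apart. By Lemma~\ref{lem:loc}(b), \eqref{eq:double} and stationarity, $\pp(A_{t,I})\ge(A/(A+2)-o(1))P_{t,I}$. As $A$ is arbitrary, $\pp(A_{t,I})\ge(1-o(1))P_{t,I}$.

Two distinct pairs that are not separated have the same $I$ and the same cell, and hence the same $V$. Their events are disjoint, because peaks are more than $1$ apart. Bonferroni's inequality and \eqref{eq:double} now give $\pp(\bigcup A_{t,I})\ge(1-o(1))\sum P_{t,I}$. Finally, $\Psi(u-x)\sim\Psi(u)e^{ux}$ for $x=o(1)$, and
\[
\sum_{l\in I}z_l'+k\min_{l\in I}(z_l-z_l')\ge\sum_{l\in I}z_l-2(k-1)|z-z'|.
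\]
The arithmetic--geometric mean inequality over $I$ yields $\sum_IP_{t,I}\ge(1-o(1))q\lambda(t)e^{f(t)\zeta(t)}$.
\end{proof}

Divide $\mathcal T$ into \emph{blocks} of length $e^{L/2}$ separated by gaps of length $e^{L/4}$. For $J\subset\mathcal T$, let $J^\circ$ be the set of points of $\GG$ in the blocks contained in $J$. The following lemma splits the spectrum into a part that is small in $\ell^1$ and a part that is small in $\ell^2$. A splitting of this kind describes the tails of Rademacher sums \cite{MS}.

\begin{lem}\label{lem:split}
There is a symmetric Borel set $\mathcal E\supset[-e^{-L},e^{-L}]$ with $\mu(\mathcal E)=o(1/L)$ and the following property. If $Y$ is admissible and $\mu_Y(\mathcal E)=0$, then for all $s\in\GG$ and all windows $J$,
\[
\sum_{t\in J^\circ}q\lambda(t)\rho_Y(t-s)^2\le KL^{-5/2}\log L.
\]
\end{lem}

\begin{proof}
Put $N=\lceil e^{L/2}\rceil$, $m=\lceil\sqrt L\rceil$, $M=\lfloor N/(2\pi m)\rfloor$ and $\varrho=\rho^*(e^{L/5})+L^{-2}=o(1/L)$. Let $\bar\mu$ be the image of $\mu$ under $\omega\mapsto q\omega\bmod2\pi$. Cut the circle into $N$ equal arcs, and let $a_1\ge a_2\ge\cdots$ be their $\bar\mu$-masses. The Fej\'er kernel
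\[
F_M(\vartheta)=\frac1M\sum_j\Big(1-\frac{|j|}M\Big)^+e^{ij\vartheta}=\Big(\frac{\sin(M\vartheta/2)}{M\sin(\vartheta/2)}\Big)^2
\]
is non-negative, and it is at least $1/2$ for $|\vartheta|\le1/M$. For two independent samples $(\vartheta_i)$ and $(\vartheta_i')$ of size $m$ from $\bar\mu$,
\[
\ee F_M\Big(\sum_{i\le m}(\vartheta_i-\vartheta_i')\Big)=\frac1M\sum_j\Big(1-\frac{|j|}M\Big)^+\rho(qj)^{2m}\le\varrho^{2m}+\frac{3e^{L/5}}{qM}\le2\varrho^{2m}.
\]
If both samples occupy the same multiset of arcs, the argument of $F_M$ is at most $1/M$ in absolute value. So this event has probability $P\le4\varrho^{2m}$.

At most $4^m$ multisets of size $m$ can be formed from the $m$ heaviest arcs. The Cauchy--Schwarz inequality therefore gives $P\ge4^{-m}(a_1+\dots+a_m)^{2m}$. Samples that occupy distinct arcs give
\[
P\ge m!\sum_{i_1,\dots,i_m\text{ distinct}}a_{i_1}^2\cdots a_{i_m}^2\ge m!\Big(\sum_{i>m}a_i^2\Big)^m.
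\]
Hence $\sum_{i\le m}a_i\le K\varrho$ and $\sum_{i>m}a_i^2\le K\varrho^2/m\le KL^{-5/2}$.

Let $\mathcal E$ be the union of the preimage of the $m$ heaviest arcs, its reflection, and $[-e^{-L},e^{-L}]$. Then $\mu(\mathcal E)=o(1/L)$. We have $F_N(\vartheta-\vartheta')\le K(1+d)^{-2}$ when $\vartheta$ and $\vartheta'$ are $d$ arcs apart. Thus, for every integer $j_0$,
\[
\frac1N\sum_j\Big(1-\frac{|j-j_0|}N\Big)^+\rho_Y(qj)^2\le\iint F_N(q\omega-q\omega')\mu_Y(d\omega)\mu_Y(d\omega')\le K\sum_{i>m}a_i^2.
\]
Each block contains more than $N$ points of $\GG$, and $\lambda$ varies on it by a bounded factor. The claim follows by summing over the blocks.
\end{proof}

We say that a function $z$ with values in $\rr^n$ is \emph{tame} on $J$ if
\[
\max_{J^\circ}|z|\le1\qquad\text{and}\qquad\sum_{t\in J^\circ}q\lambda(t)e^{2kf(t)|z(t)|}\le KL^{1/10}.
\]
Let $Z$ be a part of an admissible process with frequencies in $\mathcal E$. The following two statements hold outside an event of negligible probability. First, $|Z|\le(L\mu(\mathcal E))^{1/4}=o(1)$ at any $e^{5L}$ prescribed points, by the union bound. Second, $Z+O(L^{-1/2})$ is tame on any $O(L^p)$ prescribed windows. Indeed, by Minkowski's inequality, the $m$th moment of the above sum is $O(\log^mL)$ for each $m$.

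To approximate indicators we use a smooth maximum, in the spirit of \cite{CCK}. For $x\in\rr^n$ let $\psi(x)=\sum_I(\sum_{l\in I}e^{-\theta x_l})^{-1}$. Then
\[
k^{-1}e^{\theta x_{r:n}}\le\psi(x)\le Ke^{\theta x_{r:n}},\qquad0\le\partial_l\psi\le\theta\psi.
\]
Fix a smooth function $\chi$ with values in $[0,1]$, equal to $1$ on $[0,1/(2k)]$ and to $0$ on $[1/k,\infty)$. Given $Y$, $z$ and a block $B$, put
\[
x_t=Y(t)+z(t)-f(t),\qquad g_B=\chi\Big(\sum_{t\in B\cap\GG}\psi(x_t)\Big).
\]
Note that $g_B=0$ if $(x_t)_{r:n}\ge0$ for some $t\in B\cap\GG$.

\begin{lem}\label{lem:dec}
Let $Y$ be admissible with $\mu_Y(\mathcal E)=0$. Let $J$ be a window or a union of two disjoint windows, and let $z$ be deterministic and tame on $J$. Then, with $B$ running over the blocks in $J$, we have $\min_B\ee g_B\to1$ and
\begin{gather}
\sum_B\pp\Big(g_B<1,\ \max_{t\in B\cap\GG}(x_t)_{r:n}\le-\delta\Big)=O(L^{-\infty}),\label{eq:soft}\\
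\ee\prod_Bg_B=(1+o(1))\prod_B\ee g_B+O(L^{-\infty}).\label{eq:dec}
\end{gather}
\end{lem}

\begin{proof}
Put $a(t)=\Psi(f(t))^ke^{kf(t)|z(t)|}$. Since $\Psi(f)^k\le L^{o(1)}q\lambda$, the Cauchy--Schwarz inequality, tameness and Lemma~\ref{lem:split} give
\begin{equation}\label{eq:weights}
\sum_{t\in J^\circ}a(t)\le L^{1/20+o(1)},\qquad\max_{s\in J^\circ}\theta^2\sum_{t\in J^\circ}|\rho_Y(t-s)|a(t)\le L^{-1/5+o(1)}.
\end{equation}
Let $\mathcal S$ be the convex set of covariance matrices $\Sigma$ on $J^\circ$ such that $\Sigma(s,t)=\rho_Y(s-t)$ within blocks and $|\Sigma(s,t)|\le|\rho_Y(s-t)|$ across blocks. We write $\ee_\Sigma$ when the independent coordinates of $Y$ are given the covariance $\Sigma$.

\step{Joint moments.} Let $\bar w(x)=\min(1,e^{\theta x_{r:n}/2})$. We claim that, for $\Sigma\in\mathcal S$ and $t_1,\dots,t_m$ in distinct blocks,
\begin{equation}\label{eq:joint}
\ee_\Sigma\prod_{i\le m}\bar w(x_{t_i})\le K_m\prod_{i\le m}a(t_i).
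\end{equation}
The covariance matrix of $(Y_l(t_i))_{i\le m}$ differs from the identity by at most $1/L$ in each entry. So the density of this vector is at most $K_m\prod_ie^{-(1-m/L)y_i^2/2}$. Also $\bar w(x)\le\sum_I\prod_{l\in I}\min(1,e^{\theta x_l/(2k)})$. With these bounds, the integral for each choice of the sets $I$ factorizes. For $v=f(t)-z_l(t)$, the inequality $y^2\ge v^2+2v(y-v)$ and the relation $\theta/v\to\infty$ give
\[
\int\min\big(1,e^{\theta(y-v)/(2k)}\big)e^{-(1-m/L)y^2/2}\,dy\le\frac{K_m}ve^{-v^2/2}\le K_m\Psi(f(t))e^{f(t)|z(t)|}.
\]
This proves \eqref{eq:joint}.

Since $1-g_B\le K\sum_{t\in B\cap\GG}\bar w(x_t)$, we get $1-\ee g_B\le e^{-L/2+o(L)}$. If $x_{r:n}\le-\delta$, then $\psi(x)\le Ke^{-\theta\delta/2}\bar w(x)$. As $\theta\delta=\log^2L$, Markov's inequality and \eqref{eq:weights} yield \eqref{eq:soft}.

\step{Repeated interpolation.} Let $w=\psi/(1+\psi)\le K\bar w$, and let $\partial_{t,l}$ denote the derivative in the $l$th coordinate of $x_t$. Then
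\begin{equation}\label{eq:der}
|\partial_{t,l}w(x_t)|\le\theta w(x_t),\qquad|\partial_{t,l}g_B|\le K\theta w(x_t).
\end{equation}
Given $t_1,\dots,t_m$ in distinct blocks, call these blocks \emph{marked}, and put
\[
F_{t_1,\dots,t_m}=\prod_{i\le m}w(x_{t_i})\prod_{B\text{ unmarked}}g_B,\qquad
M_m=\sup_{\Sigma\in\mathcal S}\ \max_{t_1,\dots,t_m}\frac{\ee_\Sigma F_{t_1,\dots,t_m}}{\prod_ia(t_i)},\qquad\Pi=\prod_B\ee g_B.
\]
By \eqref{eq:joint}, $M_m\le K_m$. Fix $\Sigma$ and $F=F_{t_1,\dots,t_m}$. Obtain $\Sigma_0\in\mathcal S$ from $\Sigma$ by making each unmarked block independent of all other blocks. Since $\ee g_B\ge1/2$, we have $\ee_{\Sigma_0}F\le K_m\Pi\prod_ia(t_i)$.

With $\Sigma_h=h\Sigma+(1-h)\Sigma_0\in\mathcal S$, the Gaussian interpolation formula reads
\[
\frac d{dh}\ee_{\Sigma_h}F=\sum_{\{s,t\}}\Sigma(s,t)\sum_{l=1}^n\ee_{\Sigma_h}\partial_{s,l}\partial_{t,l}F.
\]
Here $s$ and $t$ lie in different blocks, not both marked. If $s$ lies in a marked block, the derivative vanishes unless $s$ is one of the $t_i$. In that case \eqref{eq:der} bounds its absolute value by $K\theta^2F_{t_1,\dots,t_m,t}$. If both blocks are unmarked, the bound is $K\theta^2F_{t_1,\dots,t_m,s,t}$. By \eqref{eq:weights},
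\[
M_m\le K_m\big(\Pi+L^{-1/8}M_{m+1}+L^{-1/8}M_{m+2}\big).
\]
Iterate this $D$ times and then use $M_m\le K_m$. The result is $M_2\le K_D(\Pi+L^{-D/8})$ for every $D$. The same interpolation with no marked blocks gives $|\ee\prod_Bg_B-\Pi|\le KL^{-1/8}M_2$. Thus the error is at most $K_DL^{-1/8}\Pi+K_DL^{-D/8}$ for every $D$, which implies \eqref{eq:dec}.
\end{proof}

The last lemma produces long intervals without crossings.

\begin{lem}\label{lem:gap}
Let $X'$ be admissible, $y\ge0$ and $d>ce^{-y\sqrt{2k}}$. There is $c_0>0$ such that, for large $L$ and any disjoint windows $J_1,\dots,J_N$ with $N\ge L^d$,
\[
\pp\big(X'_{r:n}<f+y/\sqrt L\text{ on }J_i\text{ for some }i\big)\ge c_0.
\]
\end{lem}

\begin{proof}
Disjointness gives $N=O(L^p)$. Write $X'=Y+Z$, where $Z$ carries the frequencies in $\mathcal E$, and take $z=Z-y/\sqrt L+\delta$. Let $\mathcal A$ be the event that $z$ is tame on every $J_i$. Put
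\[
G_i=\prod_{B\subset J_i}g_B,\qquad\Pi_i=\prod_{B\subset J_i}\ee[g_B\mid Z],\qquad\Theta_i=\sum_{B\subset J_i}\ee[1-g_B\mid Z].
\]
Let $c'=ce^{-y\sqrt{2k}}$ and $c''\in(c',d)$. On $\mathcal T$ we have $kf\ge(\sqrt{2k}-o(1))\sqrt L$. So \eqref{eq:soft} and Lemma~\ref{lem:loc}(b), applied to unit intervals, give
\[
\ee[\Theta_i;\mathcal A]\le\sum_{B\subset J_i}\pp\Big(\sup_B(X'_{r:n}-f)>y/\sqrt L-2\delta\Big)+o(1)\le(c'+o(1))\log L.
\]
Hence, with probability at least $1-c'/c''-o(1)$, the event $\mathcal A$ occurs and $N^{-1}\sum_i\Theta_i\le c''\log L$.

Condition on such a $Z$. Since $\Pi_i=e^{-(1+o(1))\Theta_i}$, Jensen's inequality gives $\sum_i\Pi_i\ge L^{d-c''-o(1)}\to\infty$. By \eqref{eq:dec}, the conditional mean of $\sum_iG_i$ is $(1+o(1))\sum_i\Pi_i$, and its conditional second moment is at most $(1+o(1))(\sum_i\Pi_i)^2$. So some $G_i$ is positive with conditional probability $1-o(1)$. For this $i$ we have $X'_{r:n}<f+y/\sqrt L-\delta$ on $J_i^\circ$.

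It remains to pass from $J_i^\circ$ to $J_i$. Consider the event that, for some $t\in\mathcal T\cap\GG$, the last inequality holds at $t$ but $X'_{r:n}$ reaches $f+y/\sqrt L$ on $[t,t+q]$. By Lemma~\ref{lem:loc}(a), its probability is at most $L^{p+o(1)}e^{-\log^2L/K}=o(1)$. The parts of the windows outside their complete blocks are covered by unit intervals of total $\Lambda$-measure at most $e^{-L/5}$. By Lemma~\ref{lem:loc}(b), they contain a crossing with probability $o(1)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

By \eqref{eq:ell}, $\ell_p\ge c/p$ if empty windows occur for arbitrarily large $L$. For upper bounds we take $L=2^j$, and let $\mathcal W$ be the family of windows whose left endpoint $T$ satisfies $\Lambda([e^L,T])\in\mathbb Z$. It has $O(L^p)$ members. For each $t\in[e^{2L},e^{4L}]$, one of them lies to the left of $t$ and has $\Lambda([T,t])\le c\log L+1$. Hence $\ell_p\le c/p$ if, for all large $j$, no member of $\mathcal W$ is empty. Note that every negative power of $L$ is summable in $j$.

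\medskip\noindent\textbf{Proof of Theorem~\ref{thm:const}.} Write $b=b(S)$.

\step{Step 1.} The variable $\ell_p$ is a.s.\ constant.

\begin{proof}
Let $s>0$. Since $f$ increases, an interval without crossings for $X$ becomes, after translation by $s$, an interval without crossings for $X(\cdot-s)$. Its $\Lambda$-measure changes by a bounded amount. By \eqref{eq:ell}, $\ell_p(X(\cdot-s))\ge\ell_p(X)$. The two variables have the same law, so they are equal a.s. Since $\rho(t)\to0$, the process $X$ is mixing, and the claim follows.
\end{proof}

\step{Step 2.} Inequality \eqref{eq:const} holds.

\begin{proof}
Fix $\eps\in(0,1)$. The interval $[e^L,e^{(1+\eps)L}]$ contains $L^{p-o(1)}$ disjoint windows. If $c<p$, then Lemma~\ref{lem:gap}, with $X'=X$ and $y=0$, shows that empty windows occur infinitely often with positive probability. By Step 1, $\ell_p\ge1$.

Now let $b>0$, and take $x,y>0$ with $ny^2/2<x<b$. Apply \eqref{eq:series} with a ratio close to $1$ and pass to a residue class of indices. We obtain a sequence $t_j$ with $\log t_{j+1}=\kappa\log t_j$, where $\kappa$ is so large that $ny^2/2<x(1-2/\kappa)$, and with
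\[
\sum_je^{-x/\gamma_j}=\infty,\qquad\gamma_j=S(t_j)\log t_j\to0.
\]
If $j$ is large and $\gamma_{j+1}>2\gamma_j$, then $e^{-x/\gamma_j}\le\frac12e^{-x/\gamma_{j+1}}$. So the series still diverges when restricted to the indices with $\gamma_{j+1}\le2\gamma_j$.

Let $X^{(j)}$ be the part of $X$ with frequencies $1/t_{j+1}<|\omega|\le1/t_j$, and let
\[
A_j=\Big\{\max_lX_l^{(j)}(0)\le-y/\sqrt{\log t_j}\Big\}.
\]
These events are independent. For the retained indices, $\Var X_l^{(j)}(0)\ge(1-2/\kappa)\gamma_j/\log t_j$, so that eventually $\pp(A_j)\ge e^{-x/\gamma_j}$. Thus $\sum_j\pp(A_j)=\infty$.

Put $L=(\log t_j)/(1+2\eps)$ and $y'=y/(1+2\eps)$, and let $c<pe^{y'\sqrt{2k}}$. Let $A_j'$ be the event that $(X-X^{(j)})_{r:n}<f+y'/\sqrt L$ on one of the above disjoint windows. It is independent of $A_j$, and $\pp(A_j')\ge c_0$ for large $j$ by Lemma~\ref{lem:gap}. The events $C_j=A_j\cap A_j'$ therefore satisfy $\sum_j\pp(C_j)=\infty$, and $\pp(C_i\cap C_j)\le c_0^{-2}\pp(C_i)\pp(C_j)$ for large $i\ne j$. By the Kochen--Stone lemma, $\pp(C_j\text{ i.o.})>0$.

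The derivative of $X_l^{(j)}$ has variance at most $t_j^{-2}$. So the oscillation of $X^{(j)}$ on $[0,e^{(1+\eps)L}]$ has mean at most $Ke^{-\eps L}$, and a.s.\ it is eventually below $1/L$. On $A_j$, all coordinates of $X^{(j)}$ are then at most $-y'/\sqrt L$ on this interval. Thus $C_j$ yields an empty window. By Step 1, $\ell_p\ge e^{y'\sqrt{2k}}$. Let $\eps\to0$ and $y\uparrow\sqrt{2b/n}$.
\end{proof}

For the upper bound assume $b<\infty$, and let $L=2^j$. Write $X=Y+Z$, where $Z$ carries the frequencies in $\mathcal E$. If $k\ge2$, split $Z=Z'+Z''$ into the parts with $|\omega|\le\Omega$ and $|\omega|>\Omega$. If $k=1$, put $Z'=Z''=0$.

Let $U(t)$ be the value at time $0$ of the part of $\sum_lX_l$ with frequencies $|\omega|\le1/t$. The process $U$ has the law of $\sqrt nW(S(\cdot))$, where $W$ is a Brownian motion, and we take a left-continuous version. Let $\av\cdot$ denote the average over $J$, with respect to $dt/t$ if $p\le1$ and to $dt$ if $p>1$. Put
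\[
R_J=\sqrt L\,\Big\langle\sum_lZ_l-U\Big\rangle_J,\qquad\Xi(t)=L\sum_lZ_l''(t)^2.
\]

\step{Step 3.} Let $c>p\exp(2\sqrt{kb/n})$. Suppose that deterministic families $\mathcal W'\subset\mathcal W$ satisfy
\begin{equation}\label{eq:good}
\max_{J\in\mathcal W'}\big(|R_J|+\av\Xi\big)\to0\quad\text{a.s.\ as }j\to\infty.
\end{equation}
Then a.s., for all large $j$, no member of $\mathcal W'$ is empty.

\begin{proof}
Take $z=Z-\delta$ and $z'(t)=Z'(\underline t)$, where $\underline t$ is the left endpoint of the cell containing $t$. Outside an event of negligible probability, $z$ is tame on all $J\in\mathcal W$, and $z$ and $z'$ are $o(1)$ on $\mathcal T\cap\GG'$. If $J$ is empty, then $(x_t)_{r:n}\le-\delta$ on $J^\circ$. Lemma~\ref{lem:dec}, followed by Lemma~\ref{lem:int} on each block, gives
\[
\pp(J\text{ is empty}\mid Z)\le2\exp\Big(-(1-o(1))\sum_{t\in J^\circ\cap\GG'}q\lambda(t)e^{f(t)\zeta(t)}\Big)+O(L^{-\infty}).
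\]
The weights $q\lambda(t)$ add up to $(c+o(1))\log L$. We apply Jensen's inequality, and compare the weighted mean of $f\zeta$ with
\[
H_J=f(T)\Big\langle\frac kn\sum_lZ_l-2(k-1)|Z''|\Big\rangle_J,
\]
where $T$ is the left endpoint of $J$.

The shift $\delta$ contributes $o(1)$. We bound the other errors in the sub-Gaussian norm, using the triangle inequality. The term $f(t)|Z'(t)-Z'(\underline t)|$ has norm $O(L^{-1/7})$. Replacing each value at $t\in\GG$ by the average over $[t,t+q]$ costs $O(\sqrt Lq^{\alpha/2})=O(\log^{-2}L)$. Changing the weights, and replacing $f(t)$ by $f(T)$, costs a negative power of $L$. This is because $\log t/\log T=1+O(L^{-p}\log L)$ on $J$, only a proportion $O(L^{-1/42})$ of $J$ is omitted, and for $p>1$ also $t/T=1+O(L^{1-p}\log L)$ on $J$. The sum of these errors therefore exceeds $1/\log L$ with negligible probability. So, outside an event of negligible probability,
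\begin{equation}\label{eq:void}
\pp(J\text{ is empty}\mid Z)\le2\exp\big(-(c-o(1))e^{H_J}\log L\big)+O(L^{-\infty}),\qquad J\in\mathcal W.
\end{equation}

With $\log t_i=\kappa^i$, the maximal inequality for Brownian motion gives
\[
\pp\Big(\sup_{t\ge t_i}|U(t)|>\sqrt{2nx/\log t_{i+1}}\Big)\le2\exp\Big(-\frac x{\kappa S(t_i)\log t_i}\Big).
\]
By \eqref{eq:series}, this is summable for $x>\kappa^2b$. Hence $\limsup\sqrt{\log t}\,|U(t)|\le\sqrt{2nb}$ a.s. Together with \eqref{eq:good} and $f(T)\sim\sqrt{(2/k)\log T}$, this yields
\[
\liminf_{j\to\infty}\min_{J\in\mathcal W'}H_J\ge-2\sqrt{kb/n}\quad\text{a.s.}
\]
Choose $a>2\sqrt{kb/n}$ with $ce^{-a}>p$. By \eqref{eq:void}, the probability that some $J\in\mathcal W$ is empty and has $H_J\ge-a$ is at most $L^{p-ce^{-a}+o(1)}$. The Borel--Cantelli lemma completes this step.
\end{proof}

\step{Step 4.} In cases (a) and (b), \eqref{eq:good} holds with $\mathcal W'=\mathcal W$. By Step 3, this proves the theorem.

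\begin{proof}
For an interval $D$ of large length $h$, the variable $(h^{-1}\int_D\Xi)^{1/2}$ is the supremum of the Gaussian variables $\sqrt Lh^{-1}\int_D\sum_l\phi_lZ_l''$ over all $\phi$ with $\int_D\sum_l\phi_l^2\le h$. Each of them has variance at most $KLQ(h)$, by the usual large sieve argument. Indeed, we may take $D=[0,h]$. On a frequency interval $\Delta$ of length $1/h$,
\[
\sup_\Delta|\hat\phi_l|^2\le2h\int_\Delta|\hat\phi_l|^2+2h^{-1}\int_\Delta|\hat\phi_l'|^2.
\]
By Plancherel's theorem, these suprema add up to at most $Kh^2$ over a partition of $\rr$. The spectral measure of $Z_l''$ gives each $\Delta$ mass at most $Q(h)$, and the variance bound follows.

Let $\mathcal M=\sup_{h\ge e^L}h^{-1}\int_0^h\Xi$. Wiener's maximal ergodic inequality gives $\|\mathcal M\|_2\le2\|\Xi(0)\|_2=o(1)$. By the Borell--TIS inequality, $\pp(\mathcal M>\eps)\le\exp(-\eps/(KLQ(e^L)))$ for large $L$. In view of \eqref{eq:series},
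\begin{equation}\label{eq:M}
b(Q)=0\quad\Longrightarrow\quad\mathcal M\to0\ \text{ a.s.\ as }j\to\infty.
\end{equation}
Also, since $\mathcal E\supset[-e^{-L},e^{-L}]$, the centered Gaussian variable $R_J$ satisfies
\begin{equation}\label{eq:var}
\Var R_J=nL\int_{\mathcal E}\big|\av{e^{i\omega t}-1_{\{|\omega|t\le1\}}}\big|^2\mu(d\omega).
\end{equation}

\textit{Case} (a). A window $J=[T,T']$ has $\log(T'/T)\ge(\log L)/K$. Covering it by dyadic intervals gives $\av\Xi\le K\mathcal M$, so \eqref{eq:M} applies. The integral $\int_T^{T'}(e^{i\omega t}-1_{\{|\omega|t\le1\}})\,dt/t$ is bounded by an absolute constant. Hence $\Var R_J\le K\log^{-2}L$, and $\pp(|R_J|>\eps)$ is negligible.

\textit{Case} (b). For $p>1$, a window has the form $J=[T,T+h]$ with $h\asymp TL^{1-p}\log L$. Suppose that $e^i\le T<e^{i+1}$, and let
\[
\Delta_i=\{\omega:e^{-i-1}/L<|\omega|\le L^pe^{-i}\}.
\]
The average in \eqref{eq:var} is bounded by $2$, and it is $O(1/L)$ outside $\Delta_i$. Thus, whenever $p>1$,
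\begin{equation}\label{eq:band}
\Var R_J\le K\big(L\mu(\Delta_i)+L^{-2}\big).
\end{equation}
A bounded number of applications of the hypothesis on $S$ gives $L\mu(\Delta_i)=o(1/\log L)$. So $\pp(|R_J|>\eps)$ is negligible. Finally, $\ee\av\Xi=o(1)$ and $LQ(h)=o(1/\log L)$. By the Borell--TIS inequality, $\pp(\av\Xi>\eps)$ is negligible too.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor}}]
In (i), necessity follows from \eqref{eq:const}. For sufficiency, note that $Q=0$ if $r=n$. If $\rho$ is eventually non-negative, then $b(S)=0$ implies $b(Q)=0$ by Lemma~\ref{lem:SQ}(c). In (ii), Lemma~\ref{lem:SQ} gives $b(S)=b(\rho)$ and $Q(t)=O(t^{-1/2})$. Its part (a) also transfers the hypothesis on $\rho(t)-\rho(t\log t)$ to $S$. Now apply Theorem~\ref{thm:const}.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{thm:main}.}
In (i), Lemma~\ref{lem:SQ}(a) gives $b(S)=\beta$. Lemma~\ref{lem:SQ}(b), with $g_1(t)=\beta/(\log|t|\log_3|t|)$ for large $|t|$, gives $b(Q)=0$. So (i) follows from Theorem~\ref{thm:const}. In (ii) the same lemma gives $b(S)=b(Q)=0$, and $\ell_p\ge1$ is already proved.

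For the upper bound in (ii), fix $\beta'>\beta$ and $c>p\Gamma_p(\beta')$. As $\Gamma_p$ is continuous, it suffices to show that a.s.\ no member of $\mathcal W$ is empty for large $j$. We keep the above notation. Let $\nu$ be the spectral measure of the stationary process $\Xi-\ee\Xi$; its total mass is $o(1)$. Call a window $J\in\mathcal W$ with $e^i\le T<e^{i+1}$ \emph{regular} if
\[
L\mu(\Delta_i)+\nu(\Delta_i)\le\log^{-3}L.
\]
Each frequency lies in $O(\log L)$ of the bands $\Delta_i$, $L\le i\le4L$. Their union has $\mu$-mass at most $S(e^{L/2})=o(1/L)$. So the inequality fails for $O(\log^4L)$ indices $i$, and at most $L^{p-1+o(1)}$ members of $\mathcal W$ are irregular.

\step{Step 1.} A.s., for all large $j$, no regular window is empty.

\begin{proof}
For regular $J$, \eqref{eq:band} shows that $\pp(|R_J|>\eps)$ is negligible. Let $D_J=\av\Xi-T^{-1}\int_0^T\Xi$. The function $\av{e^{i\omega t}}-T^{-1}\int_0^Te^{i\omega t}dt$ is bounded by $2$, and it is $O(1/L)$ outside $\Delta_i$. Hence $\ee D_J^2\le K\log^{-3}L$. Since $D_J$ lies in the second Wiener chaos,
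\[
\pp(|D_J|>\eps)\le K\exp\big(-\eps/(K\|D_J\|_2)\big)=O(L^{-\infty});
\]
see \cite[Chapter 6]{Janson}. Now $\av\Xi\le\mathcal M+|D_J|$, and \eqref{eq:M} shows that the regular windows satisfy \eqref{eq:good}. As $c>p$, Step 3 of the previous proof applies.
\end{proof}

\step{Step 2.} A.s., for all large $j$, no irregular window is empty.

\begin{proof}
We use Slepian's inequality for order statistics \cite[Section 2]{DHJLb}. It says that, for $n$ independent copies of a centered Gaussian vector with unit variances, increasing the correlations does not decrease the probability that the $r$th order statistics all stay below given levels.

Fix $\eps>0$ with $(1-2\eps)\beta'>\beta$. Fill $J=[T,T+h]$, up to a proportion $o(1)$, with intervals $B$ of length $T^{1-\eps}$ separated by gaps of length $T^{1-2\eps}$. For large $L$,
\[
\rho^*(T^{1-2\eps})\le\varrho:=\frac{\beta'}{\log T\log L}.
\]
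On the points of $\GG'$ in these intervals, compare $X$ with the process equal to $\sqrt{1-\varrho}\,X^B+\sqrt\varrho\,\mathcal N$ on $B$. Here the $X^B$ are independent copies of $X$, and $\mathcal N$ is an independent standard normal vector in $\rr^n$. All correlations of the new process are at least those of $X$.

The event $|\mathcal N|>\log L$ has negligible probability. On its complement, condition on $\mathcal N$ and apply Lemma~\ref{lem:int} with $Y=\sqrt{1-\varrho}\,X^B$ and $z=z'=\sqrt\varrho\,\mathcal N$. This gives
\[
\pp(J\text{ is empty})\le\ee\exp\big(-(c-o(1))e^{-V}\log L\big)+O(L^{-\infty}),\qquad V=-\frac knf(T)\sqrt\varrho\sum_l\mathcal N_l.
\]
We have $\Var V\sim2k\beta'/(n\log L)$. With $a(x)=2\sqrt{k\beta'x/n}$, it follows that $\pp(V>a(x))\le L^{-x+o(1)}$.

By the choice of $c$, there is $\eta\in(0,1/3)$ such that $x+ce^{-a(x)}\ge p-1+3\eta$ on $[0,p]$. Split the expectation at the values $a(x)$, where $x$ runs through a fine finite partition of $[0,p]$. We obtain $\pp(J\text{ is empty})\le L^{-(p-1+2\eta)}$ for large $L$. The sum over the irregular windows is then at most $L^{-\eta}$, and the Borel--Cantelli lemma applies.
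\end{proof}

\step{Step 3.} The bound $\Gamma_p(\beta)$ is attained.

\begin{proof}
We may assume $\beta>0$. Let $\varphi$ be a smooth correlation function that is supported in $[-1,1]$ and non-increasing on $[0,\infty)$. The normalized convolution square of a smooth symmetric unimodal bump is such a function. Put $L_j=j!$, $\sigma_j=\beta/(L_j\log L_j)$ and
\[
\rho(t)=\Big(1-\sum_{j\ge j_0}\sigma_j\Big)e^{-C'|t|^\alpha}+\sum_{j\ge j_0}\sigma_j\varphi(te^{-L_j}).
\]
For large $j_0$ and a suitable $C'>0$, this correlation function satisfies \eqref{eq:local}. It is positive and decreasing on $[0,\infty)$. On $[e^{L_{j-1}},e^{L_j}]$ the second sum is at most $(1+o(1))\sigma_j$, with asymptotic equality at $t=e^{L_j}/L_j$. Hence $\limsup\rho(t)\log t\log_2t=\beta$.

Let $L=L_j$. In law, $X$ is the sum of an admissible process $X'$ and an independent process $X''$ whose coordinates have covariance $\sigma_j\varphi(te^{-L})$. Fix $x\in(0,p-1)$ and $\eps>0$ with $d:=p-1-x-2\eps>0$. Let $y=\sqrt{2\beta x/n}$, and now take $c<de^{y\sqrt{2k}}$.

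Consider the windows with left endpoints $ie^L$, where $i$ is an integer in $[L^{p-1-\eps},2L^{p-1-\eps}]$. Their lengths are $O(e^LL^{-\eps}\log L)$, so they are disjoint. The vectors $X''(ie^L)$ are independent, and
\[
\pp\Big(\max_lX_l''(ie^L)\le-y/\sqrt L-\delta\Big)=L^{-x+o(1)}.
\]
With probability tending to one, at least $L^d$ of these events occur. Integrating the derivative shows that the oscillation of $X''$ on each window has sub-Gaussian norm $O(L^{-1/2-\eps}\log L)$. It therefore exceeds $\delta$ with negligible probability. So, with probability tending to one, all coordinates of $X''$ are at most $-y/\sqrt L$ on at least $L^d$ of the windows.

Condition on $X''$ and apply Lemma~\ref{lem:gap} to $X'$ and these windows. For all large $j$, an empty window exists with probability at least $c_0/2$. Since $\ell_p$ is a.s.\ constant, $\ell_p\ge c/p$. Letting $c\uparrow de^{y\sqrt{2k}}$ and $\eps\to0$, we obtain
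\[
\ell_p\ge\frac{p-1-x}p\,e^{2\sqrt{k\beta x/n}}.
\]
As $x$ is arbitrary and $\ell_p\ge1$, we conclude that $\ell_p=\Gamma_p(\beta)$.
\end{proof}

\end{document}
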